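\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hmargin=3cm,vmargin=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\s}{\sigma}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
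\DeclareMathOperator{\Ann}{Ann}

\begin{document}

\title[Basis Theorems for Difference Algebraic Groups over Rings]{Basis Theorems for Affine Partial Difference\\ Algebraic Groups over Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McGrath proved that over a field with finitely many commuting endomorphisms, the defining ideal of a difference algebraic group is finitely generated as a difference ideal. We show that the same holds over a Dedekind domain if and only if its ring of difference operators is left Noetherian. No flatness is assumed. The result fails over a singular curve, and over every complex affine variety of dimension at least two with an automorphism of infinite order. We also prove a generic version over any difference domain, which makes the dimension polynomial generically constant in families, and a version for flat groups over any Noetherian ring of constants.
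\end{abstract}
\maketitle

\section*{Introduction}

Difference algebraic groups are usually studied over a field, but their equations often have coefficients in a much smaller ring, such as $\Z$ or $\CC[t]$. This paper asks whether finitely many equations suffice over that ring.

We begin with a special case that needs no difference algebra. Let $\G$ be an affine group scheme of finite type over $\Z$, and let $G$ be a closed subgroup scheme of $\G^{\N^n}$ that is stable under the $n$ shift maps. We show that $G$ is cut out by the shifts of finitely many equations over $\Z$. Thus one finite window determines $G$ over $\Q$ and modulo all prime powers simultaneously. Further, for all but finitely many primes $p$, the projections of $G_{\mathbb{F}_p}$ and $G_\Q$ to the coordinates $\alpha$ with $\alpha_1+\dots+\alpha_n\leq i$ have the same dimension for every $i$.

For the general statements, let $k$ be a $\s$-ring, that is, a ring with pairwise commuting endomorphisms $\s_1,\dots,\s_n$. We say that $k$ has the \textbf{basis property} if every $\s$-Hopf ideal of every finitely $\s$-generated $k$-$\s$-Hopf algebra is finitely $\s$-generated. Every $\s$-field has the basis property. This was proved by Wibmer \cite[Theorem 4.1]{Wib} for $n=1$ and by McGrath \cite[Theorem 1]{McG} for all $n$. Linear equations show that the basis property forces the ring $\D$ of difference operators over $k$ to be left Noetherian. Our main result is that over a Dedekind domain there is no other obstruction.

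\begin{mainthm}[Theorem \ref{thm:dedekind}]\label{A}
Let $k$ be a $\s$-ring that is a Dedekind domain. Then $k$ has the basis property if and only if $\D$ is left Noetherian. In particular, $k$ has the basis property if $\s_1,\dots,\s_n$ are automorphisms of $k$.
\end{mainthm}

This covers rings of integers, Witt vectors of perfect fields with Frobenius, and polynomial rings in one variable over a field with shifts or $q$-dilations. Over an arbitrary $\s$-domain, Noetherian or not, both the basis theorem and the dimension polynomial of \cite[Theorem 2]{McG} spread out from the generic fibre. Below, $k\{1/g\}$ is obtained by inverting all transforms of $g$, and $G_L[i]$ is the $i$-th order Zariski closure of the fibre $G_L$.

\begin{mainthm}[Theorem \ref{thm:generic} and Corollary \ref{cor:dim}]\label{B}
Let $k$ be a $\s$-domain and $B$ a finitely $\s$-generated $k$-$\s$-Hopf algebra. There is a nonzero $g\in k$ such that $B\otimes k\{1/g\}$ is flat and finitely $\s$-presented over $k\{1/g\}$. If $B$ represents a $\s$-closed subgroup $G$ of a finitely presented affine group scheme, then $g$ can be chosen so that the function $i\mapsto\dim G_L[i]$ is the same for all morphisms from $k\{1/g\}$ to $\s$-fields $L$.
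\end{mainthm}

Hilbert's basis theorem suggests that every Noetherian ring with commuting automorphisms should have the basis property. This is false: neither normality nor the bound on the dimension can be dropped from Theorem \ref{A}.

\begin{mainthm}[Proposition \ref{prop:curve} and Theorem \ref{thm:higher}]\label{C}
The following $\s$-rings do not have the basis property, although $\D$ is left Noetherian:
\begin{itemize}
\item $\Q[t^3,t^4,t^5]$ with $\s(t)=2t$;
\item any finitely generated $\CC$-algebra that is a domain of dimension at least two, with commuting $\CC$-automorphisms that generate an infinite group.
\end{itemize}
\end{mainthm}

So if commuting automorphisms of a normal irreducible complex affine variety generate an infinite group, then the coordinate ring has the basis property exactly when the variety is a curve. For finite groups of automorphisms we have a positive result in every dimension.

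\begin{mainthm}[Theorem \ref{thm:flat}]\label{E}
Let $k$ be a Noetherian $\s$-ring on which each $\s_j$ is an automorphism of finite order. Then every flat finitely $\s$-generated $k$-$\s$-Hopf algebra is finitely $\s$-presented.
\end{mainthm}

We do not know whether all the rings in Theorem \ref{E} have the basis property. For ideals with non-flat quotient and trivial action on $k$, we obtain finite $\s$-generation only up to radical (Corollary \ref{cor:fibres}).

The proofs in \cite{Wib} and \cite{McG} rest on the fact that nested groups with the same image and the same kernel under a projection are equal. Over a ring this fails, since a Hopf algebra need not be faithfully flat over a Hopf subalgebra \cite[Remarks 4.1.3]{DH}. The projections need not even be groups: the Hopf ideal $(9y,x-3y)$ of $\Z[\mathbb{G}_a^2]$ meets $\Z[x]$ in $(3x,x^2)$, which is not a Hopf ideal. In addition, the transforms of one denominator can vanish at infinitely many primes. We handle these primes uniformly by giving each its own ordering of the coordinates, in which the coordinates near a vanishing denominator come first. Torsion is then treated by a second argument over the residue fields.

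Several ingredients are borrowed. The comparison of images and kernels is that of \cite{Wib,McG}, and has a precursor for compact groups in \cite{KS}. We combine it with Dickson's lemma, as in the theory of Gr\"obner bases of difference modules \cite{Lev}. Our treatment of the special fibres of Zariski closures is modelled on McGrath's generalised $\s$-algebraic groups. Theorem \ref{B} is an analogue of the generic freeness theorems of Grothendieck and of Hall \cite{Hal}, and the counterexamples use Olivier's pointwise inverses \cite{Oli}.

The closest other finiteness results also concern a base field. Phung \cite{Phu} proved the descending chain condition for algebraic group shifts over polycyclic-by-finite groups, with alphabet defined over an algebraically closed field. Li and Wang \cite{LW} proved the basis theorem for radical well-mixed ideals over an ordinary difference field. McGrath \cite{McG2} has used the basis theorem over $\s$-fields in a Jordan--H\"older theory. Difference group schemes over a general base appear in \cite[Section 21]{Tom}, but we know of no earlier basis theorem for them beyond the cases that reduce to modules.

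Section \ref{sec:prelim} fixes notation, and Section \ref{sec:kernels} proves a finiteness lemma for Hopf algebras over varying fields. Theorems \ref{B}, \ref{A} and \ref{E} are proved in Sections \ref{sec:generic}, \ref{sec:dedekind} and \ref{sec:flat} respectively. The counterexamples are in Section \ref{sec:counter}.

Apart from rings of operators, all rings and Hopf algebras are commutative. Hopf algebras are not assumed to be flat.

\section{Preliminaries}\label{sec:prelim}

\subsection{Difference Algebra}

Let $T\cong\N^n$ be the free commutative monoid on $\s_1,\dots,\s_n$, written multiplicatively. We write $|\cdot|$ for the $\ell^1$-norm on its group of fractions $\Z^n$, and put $T[i]=\{\tau\in T : |\tau|\leq i\}$. We order $T$ first by $|\cdot|$ and then lexicographically. This total order $<$ is compatible with multiplication, and every element has finitely many predecessors.

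The \textbf{ring of $\s$-operators} over $k$ is $\D=\bigoplus_{\tau\in T}k\tau$, with $\tau a=\tau(a)\tau$. It is left Noetherian if $k$ is Noetherian and the $\s_j$ are automorphisms \cite[Theorem 1.2.9]{MR}. A \textbf{$\s$-domain} is a $\s$-ring that is a domain and on which the $\s_j$ are injective. Its fraction field, always denoted $K$, is a $\s$-field. The residue field at a prime $\p$ of $k$ is $\kappa(\p)$.

The $\s$-ideal generated by a set $F$ is $[F]$. A $k$-$\s$-algebra is \textbf{finitely $\s$-presented} if it has the form $k\{y\}/[F]$, where $y$ is a finite tuple of $\s$-indeterminates and $F$ is finite.

\begin{lemma}\label{lem:pres}
If $A$ is a finitely $\s$-generated $k$-$\s$-algebra and $A/I$ is finitely $\s$-presented, then the $\s$-ideal $I$ is finitely $\s$-generated.
\end{lemma}
\begin{proof}
Write $A/I=k\{y\}/[F]$ and lift $y$ to a tuple $a$ in $A$. For $\s$-generators $z_1,\dots,z_r$ of $A$, choose $q_l\in k\{y\}$ with $z_l-q_l(a)\in I$. These $r$ elements and $F(a)$ together $\s$-generate $I$.
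\end{proof}

\subsection{Difference Hopf Algebras}

A \textbf{$k$-$\s$-Hopf algebra} is a $k$-$\s$-algebra with a Hopf algebra structure $(\Delta,S,\epsilon)$ that commutes with the $\s_j$. An ideal $I$ of a Hopf algebra $A$ is a \textbf{Hopf ideal} if $\Spec(A/I)$ is a subgroup scheme of $\Spec A$. We put $A^+=\ker\epsilon$. Given Hopf algebras $E$ over $L$ and $E'$ over $L'$, a ring morphism $E\to E'$ lying over a morphism $L\to L'$ is a \textbf{semilinear Hopf morphism} if $L'\otimes_LE\to E'$ is a morphism of Hopf algebras. The image of a Hopf ideal under such a map generates a Hopf ideal.

Over a field, every finite subset of a Hopf algebra lies in a finitely generated Hopf subalgebra \cite[3.3]{Wat}, a Hopf ideal meets a Hopf subalgebra in a Hopf ideal, and a Hopf algebra is faithfully flat over each Hopf subalgebra \cite[14.1]{Wat}.

Let $\G$ be an affine group scheme of finite presentation over $k$, and let ${}^\tau k[\G]$ be the base change of $k[\G]$ along $\tau\colon k\to k$. Then
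\[
k\{\G\}=\bigotimes_{\tau\in T}{}^\tau k[\G]
\]
is the free $k$-$\s$-algebra on $k[\G]$, and is a $k$-$\s$-Hopf algebra. Its $\s$-Hopf ideals define the \textbf{$\s$-closed subgroups} of $\G$.

\begin{lemma}\label{lem:embed}
If $k$ is a field or a Dedekind domain, then every flat finitely $\s$-generated $k$-$\s$-Hopf algebra $B$ is a quotient of some $k\{\GL_s\}$ by a $\s$-Hopf ideal.
\end{lemma}
\begin{proof}
By \cite[Proposition 2]{Ser}, a finite set of $\s$-generators lies in a subcomodule $V\subseteq B$ that is finitely generated over $k$. Being torsion-free, $V$ is projective, and adding a trivial comodule makes it free. The resulting Hopf morphism $k[\GL_s]\to B$ has $V$ in its image, since $v=(\epsilon\otimes\mathrm{id})\Delta(v)$. Its extension to $k\{\GL_s\}$ is therefore surjective.
\end{proof}

For a $\s$-Hopf ideal $I\subseteq A$ over a $\s$-domain, the \textbf{saturation} of $I$ is the $\s$-ideal
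\[
\tilde I=\{a\in A : ca\in I\text{ for some nonzero }c\in k\}.
\]
If $A/\tilde I$ is flat, then its tensor square is torsion-free, and so $\tilde I$ is a Hopf ideal. This is always the case over a Dedekind domain.

\subsection{Well-Quasi-Orders}

A quasi-ordered set is \textbf{well-quasi-ordered} if every infinite sequence in it has terms $w_l\leq w_m$ with $l<m$. Equivalently, every infinite sequence has an infinite increasing subsequence. Such a set has a \textbf{finite basis}, meaning a finite subset with a member below any given element. The property passes to subsets and finite products. In particular, $T$ is well-quasi-ordered by divisibility (Dickson's lemma).

\section{Stabilisation of Kernels}\label{sec:kernels}

We first record the comparison of images and kernels in the form that we need.

\begin{lemma}\label{lem:compare}
Let $E$ be a Hopf algebra over a field, $R$ a Hopf subalgebra, and $J\subseteq J'$ Hopf ideals of $E$. If $J\cap R=J'\cap R$ and $J+R^+E=J'+R^+E$, then $J=J'$.
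\end{lemma}
\begin{proof}
The groups $G'=\Spec(E/J')\leq G=\Spec(E/J)$ map to $Q=\Spec(R/(J\cap R))$ with the same kernel, and $G'\to Q$ is faithfully flat. Let $x\in G(\Lambda)$ for some algebra $\Lambda$. Over a faithfully flat extension $\Lambda'$ of $\Lambda$, there is an $x'\in G'(\Lambda')$ with the same image in $Q$ as $x$. Then $x'^{-1}x$ lies in the common kernel, so $x\in G'(\Lambda')$. As $\Lambda\subseteq\Lambda'$, we get $x\in G'(\Lambda)$.
\end{proof}

\begin{proposition}\label{prop:cover}
Let $\W$ be well-quasi-ordered. For each $w\in\W$, let $E_w$ be a finitely generated Hopf algebra over a field $L_w$, with a Hopf subalgebra $R_w$ and a Hopf ideal $J_w$. Suppose that whenever $v\leq w$ we are given a semilinear Hopf morphism $\theta\colon E_v\to E_w$ such that $\theta(R_v)\subseteq R_w$, $\theta(J_v)\subseteq J_w$, and the ring $E_w$ is generated by $R_w$ and $\theta(E_v)$.

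Then there is a finite set $\W_0\subseteq\W$ such that for every $w\in\W$ there is a $v\in\W_0$ with $v\leq w$ and
\begin{equation}\label{eq:cover}
J_w=\bigl(J_w\cap R_w,\ \theta(J_v)\bigr).
\end{equation}
\end{proposition}
\begin{proof}
Say that $v$ \emph{covers} $w$ if $v\leq w$ and \eqref{eq:cover} holds. If there is no such $\W_0$, we can choose an infinite sequence in which no term is covered by an earlier one. Passing to a subsequence, we may assume that it is increasing. Index the data by the position $m$ in this sequence, and put
\[
N_m=E_m/(J_m+R_m^+E_m),\qquad J'_{m+1}=\bigl(J_{m+1}\cap R_{m+1},\ \theta(J_m)\bigr).
\]
The hypotheses on $\theta$ give surjections
\[
L_{m+1}\otimes_{L_m}N_m\longrightarrow E_{m+1}/(J'_{m+1}+R_{m+1}^+E_{m+1})\longrightarrow N_{m+1}.
\]
Extending scalars to the field $\varinjlim L_m$ gives a chain of surjections between Noetherian rings. So both maps are bijective for large $m$. The Hopf ideals $J'_{m+1}\subseteq J_{m+1}$ also have the same intersection with $R_{m+1}$, so they are then equal by Lemma \ref{lem:compare}. Thus the $m$-th term covers the next, which is a contradiction.
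\end{proof}

\section{Generic Flatness and Dimension Polynomials}\label{sec:generic}

Let $k$ be a $\s$-domain, let $\G$ be a finitely presented affine group scheme over $k$, and put $A=k\{\G\}$. Let $I$ be the saturation of a $\s$-Hopf ideal, so that $B=A/I$ is torsion-free and $I\otimes K$ is a Hopf ideal. For a finite set $X\subseteq T$, put
\[
A_X=\bigotimes_{\tau\in X}{}^\tau k[\G]\subseteq A,\qquad I_X=I\cap A_X,\qquad B_X=A_X/I_X.
\]
We will build up $X$ one element at a time, allowing orders other than $<$.

\begin{definition}
A \textbf{window} is a pair $(P,\xi)$, where $P\subseteq T$ is finite and $\xi\in T\setminus P$. We write $P\cup\xi$ for $P\cup\{\xi\}$. We put $(P,\xi)\leq(P',\xi')$ if there is a $\mu\in T$ with $\mu\xi=\xi'$ and $\mu P\subseteq P'$.
\end{definition}

\begin{proposition}\label{prop:windows}
Let $\W$ be a well-quasi-ordered set of windows. There are a nonzero $g\in k$, a number $\rho\in\N$ and a finite set $F\subseteq I$ with the following property. For each $(P,\xi)\in\W$ there is a $\mu\in T$ with $|\xi/\mu|\leq\rho$ such that, after inverting $\mu(g)$,
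\begin{itemize}
\item $I_{P\cup\xi}$ is generated by $I_P$ and a subset of $\mu(F)$, and
\item $B_P\to B_{P\cup\xi}$ is faithfully flat.
\end{itemize}
\end{proposition}
\begin{proof}
Apply Proposition \ref{prop:cover} with $E_w=A_{P\cup\xi}\otimes K$, $R_w=A_P\otimes K$ and $J_w=I_{P\cup\xi}\otimes K$, the maps $\theta$ being transforms. This gives a finite set $\W_0$.

For $(P_0,\xi_0)\in\W_0$, choose finite sets $U\subseteq I_{P_0}$ and $U\subseteq U'\subseteq I_{P_0\cup\xi_0}$ that generate these ideals over $K$. The morphism $A_{P_0}/(U)\to A_{P_0\cup\xi_0}/(U')$ of finitely presented $k$-algebras becomes an inclusion of Hopf algebras over $K$, and hence faithfully flat. By \cite[8.10.5 and 11.2.6]{EGA}, there is a nonzero $g\in k$ such that over $k[1/g]$ the morphism is faithfully flat and its source is flat. Both algebras are then torsion-free, so they equal $B_{P_0}[1/g]$ and $B_{P_0\cup\xi_0}[1/g]$. Take one $g$ for all of $\W_0$, let $F$ be the union of the sets $U'$, and let $\rho$ bound all the $|\xi_0|$.

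Let $(P,\xi)\in\W$ be covered by $(P_0,\xi_0)\in\W_0$, with $\xi=\mu\xi_0$. Using $\mu\colon B_{P_0}\to B_P$, form
\[
B'=B_P\otimes_{B_{P_0}}B_{P_0\cup\xi_0}=A_{P\cup\xi}\big/\bigl(I_P,\ \mu(I_{P_0\cup\xi_0})\bigr).
\]
By base change, $B'[1/\mu(g)]$ is faithfully flat over $B_P[1/\mu(g)]$. In particular, it is torsion-free over $k$. The surjection $B'\to B_{P\cup\xi}$ is bijective over $K$ by \eqref{eq:cover}, and is therefore bijective after inverting $\mu(g)$. Both assertions follow.
\end{proof}

\begin{theorem}\label{thm:generic}
Let $k$ be a $\s$-domain and $C$ a finitely $\s$-generated $k$-$\s$-Hopf algebra. There is a nonzero $g\in k$ such that $C\otimes k'$ is flat and finitely $\s$-presented over $k'=k\{1/g\}$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:embed}, there is a surjective morphism $K\{\GL_s\}\to C\otimes K$ of $K$-$\s$-Hopf algebras. It is given by a matrix. The facts that this matrix is invertible, that it is compatible with $\Delta$ and $\epsilon$, and that the morphism is onto are expressed by finitely many identities. So the surjection is defined over some $k\{1/g\}$. We may therefore assume that $C=k\{\G\}/I_0$ for a $\s$-Hopf ideal $I_0$. Put $I=\tilde I_0$, and use the notation above.

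The windows $(\{\tau:\tau<\xi\},\xi)$ with $\xi\in T$ are well-quasi-ordered by Dickson's lemma. Take $g$ and $F$ from Proposition \ref{prop:windows}, and replace $g$ by a multiple such that $gF\subseteq I_0$. Induction on $\xi$ shows that $I$, $I_0$ and $[F]$ coincide over $k'$, so $C\otimes k'=B\otimes k'$ is finitely $\s$-presented. It also shows that
\begin{equation}\label{eq:tower}
k'\to B_{T[0]}\otimes k'\to B_{T[1]}\otimes k'\to\cdots
\end{equation}
are faithfully flat maps of finitely presented $k'$-algebras. Their union $B\otimes k'$ is flat.
\end{proof}

When $k$ is a field we have $k'=k$, and recover \cite[Theorem 1]{McG}.

Let $G$ be a $\s$-closed subgroup of $\G$, represented by $C$, and let $k\to L$ be a morphism to a $\s$-field. The \textbf{Zariski closure} $G_L[i]$ is the algebraic group represented by the image of $A_{T[i]}\otimes L$ in $C\otimes L$. By \cite[Theorem 2]{McG}, $\dim G_L[i]$ agrees for large $i$ with a polynomial of degree at most $n$, the \textbf{dimension polynomial} of $G_L$.

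\begin{corollary}\label{cor:dim}
There is a nonzero $g\in k$ such that $\dim G_L[i]=\dim G_K[i]$ for all $i\in\N$ and all morphisms from $k\{1/g\}$ to $\s$-fields $L$. In particular, these fibres have the same dimension polynomial.
\end{corollary}
\begin{proof}
Take $g$ as in the last proof. By \eqref{eq:tower}, the map $B_{T[i]}\otimes k'\to C\otimes k'$ is faithfully flat, so it stays injective after any base change. Hence $G_L[i]$ is the fibre over $L$ of $\Spec(B_{T[i]}\otimes k')$. This scheme is flat and finitely presented, and is a group scheme because its generic fibre is one. The fibre dimension of such a group scheme is locally constant \cite[VI$_{\mathrm B}$, 4.3]{SGA}, and $\Spec k'$ is connected.
\end{proof}

\begin{corollary}\label{cor:fibres}
Let $k$ be any Noetherian ring on which the $\s_j$ act trivially. Let $A$ be a finitely $\s$-generated $k$-$\s$-algebra, and $I$ a $\s$-ideal such that $A/I$ is a $k$-$\s$-Hopf algebra. There is a finitely $\s$-generated $I'\subseteq I$ such that $(A/I')\otimes\kappa(\p)=(A/I)\otimes\kappa(\p)$ for every prime $\p$ of $k$. In particular, $I'$ and $I$ have the same radical.
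\end{corollary}
\begin{proof}
Otherwise, take a minimal closed set $Z\subseteq\Spec k$ such that no $I'$ works at all points of $Z$. Since we may add ideals, $Z$ is irreducible, say $Z=V(\p)$. Theorem \ref{thm:generic} over $k/\p$ and Lemma \ref{lem:pres} give an ideal that works on a nonempty open subset of $Z$. Minimality gives one that works on the rest of $Z$. Their sum works on $Z$, a contradiction.
\end{proof}

\section{The Basis Theorem over Dedekind Domains}\label{sec:dedekind}

\begin{theorem}\label{thm:dedekind}
A $\s$-ring $k$ that is a Dedekind domain has the basis property if and only if $\D$ is left Noetherian.
\end{theorem}

Necessity holds for any $\s$-ring. A left ideal $\fa$ of $\D$ gives a $\s$-Hopf ideal $[\fa y]$ of $k\{\mathbb{G}_a\}=k\{y\}$. If this is finitely $\s$-generated, then it is $\s$-generated by finitely many elements of $\fa y$. Comparing terms of degree one shows that the corresponding operators generate $\fa$.

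For the rest of this section, $k$ is a Dedekind domain that is not a field, and $\D$ is left Noetherian. The letters $\p$ and $\q$ denote maximal ideals of $k$, and a subscript $\p$ denotes localisation at $k\setminus\p$.

\subsection{Transforms of a Denominator}

For nonzero $g\in k$, put
\[
T_g(\p)=\{\tau\in T:\tau(g)\in\p\},\qquad \Omega_g=\{(\tau,\p):\tau\in T_g(\p)\}.
\]
Write $(\tau,\p)\leq(\tau',\p')$ if there is a $\mu\in T$ with $\tau'=\mu\tau$ and $\p'=\mu(\p)k$. In this case $\mu$ induces a map $k_\p\to k_{\p'}$ that sends uniformisers to uniformisers.

\begin{lemma}\label{lem:omega}
The ring $k$ is a $\s$-domain, and $\Omega_g$ is well-quasi-ordered.
\end{lemma}
\begin{proof}
Let $(\fa_m)$ be a sequence of ideals of $k$ and $(\tau_m)$ a sequence in $T$. The left ideal generated by all the $\fa_m\tau_m$ is finitely generated, so for large $m$,
\begin{equation}\label{eq:noeth}
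\fa_m\subseteq\sum_{l<m,\ \tau_l\mid\tau_m}(\tau_m/\tau_l)(\fa_l)k.
\end{equation}
Taking $\fa_m=\ker\s_j$ and $\tau_m=\s_j^m$ shows that $\s_j$ is injective.

Let $(\tau_m,\p_m)$ be a sequence in $\Omega_g$. Apply \eqref{eq:noeth} to the nonzero ideals $\fa_m=\tau_m(g)\p_m^{-1}$ and compare $\p_m$-adic valuations. We find $l<m$ with $\tau_l\mid\tau_m$ and $(\tau_m/\tau_l)(\p_l)\subseteq\p_m$. So $\Omega_g$ is well-quasi-ordered by the weaker relation that only requires $\mu(\p)\subseteq\p'$, and we may assume that our sequence increases for this relation. Now \eqref{eq:noeth} with $\fa_m=\p_m$ gives $\p_m=(\tau_m/\tau_{m-1})(\p_{m-1})k$ for large $m$.
\end{proof}

\begin{example}
For the Mahler operator $\s(t)=t^2$ on $\CC[t]$, condition \eqref{eq:noeth} fails with $\fa_m=(t)$ and $\tau_m=\s^m$. So this $\s$-ring does not have the basis property.
\end{example}

\subsection{The Flat Case}

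\begin{proposition}\label{prop:flat}
Every flat finitely $\s$-generated $k$-$\s$-Hopf algebra $B$ is finitely $\s$-presented.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:embed}, $B=A/I$ with $A=k\{\GL_s\}$. We use the notation of Section \ref{sec:generic}. Each $B_X$ is torsion-free, hence flat, and so each $I_X$ is a Hopf ideal of $A_X$.

By Theorem \ref{thm:generic} and Lemma \ref{lem:pres}, there are a nonzero $g\in k$ and a finite $F_1\subseteq I$ such that $I$ and $[F_1]$ agree over $k\{1/g\}$. Call $\p$ \emph{bad} if $T_g(\p)\neq\emptyset$. If $\p$ is not bad, then $I_\p=[F_1]_\p$. For bad $\p$ and $\eta\in T$, put
\[
d_\p(\eta)=\min\{|\eta/\tau| : \tau\in T_g(\p)\}.
\]
If $\mu(\p)k=\p'$, then $\mu T_g(\p)\subseteq T_g(\p')$, and hence
\begin{equation}\label{eq:dist}
d_{\p'}(\nu\eta)\leq d_\p(\eta)+|\nu/\mu|\qquad\text{for all }\nu,\eta\in T.
\end{equation}
Define a total order $\prec_\p$ on $T$ by comparing $d_\p$ first and breaking ties with $<$.

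\medskip\noindent
\emph{Step 1. The windows $(\{\eta\in T[i]:\eta\prec_\p\xi\},\xi)$, for $\p$ bad, $i\in\N$ and $\xi\in T[i]$, are well-quasi-ordered.}

Consider an infinite sequence of triples $(\p,i,\xi)$. For each, write $\xi=\tau u$ with $\tau\in T_g(\p)$, $u\in\Z^n$ and $|u|=d_\p(\xi)$. We may assume that all the $u$ lie in one closed orthant. By Lemma \ref{lem:omega} and Dickson's lemma, there are a term and a later term, marked by primes, such that:
\begin{itemize}
\item $\tau'=\mu\tau$ and $\p'=\mu(\p)k$ for some $\mu\in T$;
\item each coordinate of $u'$ is at least as large in absolute value as that of $u$;
\item $\xi'=\nu\xi$ for some $\nu\in T$, and $i-|\xi|\leq i'-|\xi'|$.
\end{itemize}
Then $|\nu/\mu|=|u'/u|=|u'|-|u|$, and \eqref{eq:dist} becomes
\[
d_{\p'}(\nu\eta)-d_{\p'}(\xi')\leq d_\p(\eta)-d_\p(\xi).
\]
So $\eta\prec_\p\xi$ implies $\nu\eta\prec_{\p'}\xi'$. Since also $\nu T[i]\subseteq T[i']$, the first window lies below the second.

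\medskip\noindent
\emph{Step 2. There are $r\in\N$ and a finite $F_2\subseteq I$ such that for all bad $\p$ and all $i$,}
\begin{equation}\label{eq:far}
(I_{T[i]})_\p\subseteq\bigl(I_{X(\p,i)}A+[F_2]\bigr)_\p,\qquad\text{where } X(\p,i)=\{\xi\in T[i]:d_\p(\xi)\leq r\}.
\end{equation}

Apply Proposition \ref{prop:windows} to the windows of Step 1, and call the resulting data $h$, $\rho$ and $F_2$. The pairs $(\mu,\p)\in\Omega_h$ with $\p$ bad have a finite basis. By \eqref{eq:dist}, $d_\p(\mu)$ does not increase when we pass to a larger pair. So $d_\p(\mu)$ is bounded on these pairs, say by $\rho'$. Put $r=\rho+\rho'$.

If $d_\p(\xi)>r$ and $|\xi/\mu|\leq\rho$, then $d_\p(\mu)>\rho'$, and so $\mu(h)\notin\p$. Thus the window $(P,\xi)$ belonging to $(\p,i,\xi)$ satisfies $(I_{P\cup\xi})_\p\subseteq(I_PA+[F_2])_\p$. The set $X(\p,i)$ is an initial segment of $T[i]$ for $\prec_\p$. Adding the remaining elements in order gives \eqref{eq:far}.

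\medskip\noindent
\emph{Step 3. There is a finite $F_3\subseteq I$ such that for all bad $\p$ and all $X=X(\p,i)$,}
\begin{equation}\label{eq:near}
I_X\subseteq([F_3]\cap A_X)+\p A_X.
\end{equation}

Let $\W$ be the set of triples $w=(\p,i,\xi)$ with $\p$ bad and $\xi\in X(\p,i)$. Put $w\leq w'$ if there is a $\mu\in T$ with $\xi'=\mu\xi$, $\p'=\mu(\p)k$ and $i+|\mu|\leq i'$. Write $\xi=\tau u$ as in Step 1. There are now only finitely many possible $u$. Applying Lemma \ref{lem:omega} to $(\tau,\p)$ and using $i-|\xi|\in\N$, we see that $\W$ is well-quasi-ordered.

For $w=(\p,i,\xi)$ and $X=X(\p,i)$, let $\bar I_X$ be the image of $I_X$ in $A_X\otimes\kappa(\p)$, and put
\[
E_w=A_{\{\eta\in X:\,\eta\leq\xi\}}\otimes\kappa(\p),\qquad R_w=A_{\{\eta\in X:\,\eta<\xi\}}\otimes\kappa(\p),\qquad J_w=\bar I_X\cap E_w.
\]
If $w\leq w'$ by way of $\mu$, then $\mu X(\p,i)\subseteq X(\p',i')$ by \eqref{eq:dist}. So $\mu$ induces a map $\theta$ as required in Proposition \ref{prop:cover}. For each $w$ in the resulting set $\W_0$, lift finitely many generators of $J_w$ to $I_X$, and let $F_3$ consist of these lifts. For fixed $\p$ and $i$, induction on $\xi$ using \eqref{eq:cover} shows that $J_w$ lies in the image of $[F_3]\cap A_X$. The largest $\xi\in X$ gives \eqref{eq:near}.

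\medskip\noindent
\emph{Step 4. The ideal $I'=[F_1\cup F_2\cup F_3]$ equals $I$.}

Let $\p$ be bad, $X=X(\p,i)$ and $M=I_X/(I'\cap A_X)$. Flatness of $B_X$ gives $I_X\cap\p A_X=\p I_X$, so $M=\p M$ by \eqref{eq:near}. The module $M$ is finitely generated over the Noetherian ring $A_X$, and it is torsion over $k$ because $F_1\subseteq I'$. So one nonzero element of $k$ kills $M$, and it follows that $M_\p=0$. By \eqref{eq:far}, $I_\p=I'_\p$. This also holds when $\p$ is not bad, so $I=I'$.
\end{proof}

\subsection{The General Case}

Torsion is measured by a sequence of subgroups of the special fibre.

\begin{lemma}\label{lem:layers}
Let $B$ be a Hopf algebra over a discrete valuation ring $O$ with uniformiser $\pi$. For each $j\in\N$, the image $J$ of $\Ann_B(\pi^j)$ in $\bar B=B/\pi B$ is a Hopf ideal.
\end{lemma}
\begin{proof}
Only the condition on $\Delta$ needs proof. Multiplication by $\pi^j$ identifies $\bar B/J$ with $\pi^jB/\pi^{j+1}B$. So a linear form $\lambda$ on $\bar B/J$ gives a map $\pi^jB/\pi^{j+1}B\to\pi^jO/\pi^{j+1}O$. As $O/\pi^{j+1}O$ is self-injective, this extends to an $O$-linear map $\tilde\lambda\colon B/\pi^{j+1}B\to O/\pi^{j+1}O$, which reduces to $\lambda$ modulo $\pi$. If $\pi^jb=0$, then $\pi^j(\tilde\lambda\otimes\tilde\lambda')\Delta(b)=0$ in $O/\pi^{j+1}O$. Hence $(\lambda\otimes\lambda')\Delta(b)=0$ for all $\lambda,\lambda'$, and $\Delta(b)$ vanishes in $(\bar B/J)^{\otimes2}$.
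\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:dedekind}]
Let $I$ be a $\s$-Hopf ideal of a finitely $\s$-generated $k$-$\s$-Hopf algebra $A$. By Proposition \ref{prop:flat} and Lemma \ref{lem:pres}, we have $\tilde I=[F]$ for a finite set $F$.

The image of $F$ lies in a finitely generated Hopf subalgebra of $A\otimes K$, which meets $I\otimes K$ in a finitely generated Hopf ideal. After enlarging $F$ within $\tilde I$, we may therefore assume that $F$ generates a Hopf ideal of $A\otimes K$. Choose a nonzero $g\in k$ such that $F$ generates a Hopf ideal of $A[1/g]$ and $gF\subseteq I$. Put $I_0=[gF]$.

Let $(\tau_b,\q_b)$, for $1\leq b\leq N$, be a finite basis of $\Omega_g$. The $\p$-adic valuation of $\tau(g)$ is the same for comparable pairs $(\tau,\p)$, so it is bounded by some $e\in\N$. Hence
\begin{equation}\label{eq:bounded}
\p^e\tilde I_\p\subseteq(I_0)_\p\qquad\text{for every }\p.
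\end{equation}

For an ideal $M$ of $A$, let $M(\p,j)$ be the image in $A/\p A$ of $\{a\in A_\p:\p^ja\subseteq M_\p\}$. If $M$ is a $\s$-ideal and $\nu(\p)k=\p'$, then $\nu$ maps $M(\p,j)$ into $M(\p',j)$. By Lemma \ref{lem:layers}, $I(\p,j)$ is a Hopf ideal. So is $I_0(\p,0)$: it is generated by the sets $\tau(F)$ with $\tau\notin T_g(\p)$, and each such $\tau$ induces a semilinear Hopf morphism $A[1/g]\to A/\p A$.

Choose a finitely generated Hopf subalgebra $C_b$ of $A/\q_bA$ that contains the image of $\tau_b(F)$. Put
\[
Y(\p)=\{(\mu,b):\mu(\q_b)k=\p\},
\]
ordered first by $\mu$ and then by $b$. Let $E(\p)$ be the Hopf subalgebra of $A/\p A$ generated by the $\mu(C_b)$ with $(\mu,b)\in Y(\p)$. By the choice of the basis, $E(\p)^+$ contains the image of $\tau(F)$ for every $\tau\in T_g(\p)$. Since $I(\p,j)$ lies in the image of $\tilde I$, we get
\[
I_0(\p,0)\subseteq I(\p,j)\subseteq\bigl(I_0(\p,0),\ E(\p)^+\bigr).
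\]
Lemma \ref{lem:compare}, with $R=E(\p)$, now gives
\begin{equation}\label{eq:split}
I(\p,j)=\bigl(I_0(\p,0),\ I(\p,j)\cap E(\p)\bigr).
\end{equation}

Let $\W$ be the set of triples $w=(\mu,b,j)$ such that $\p=\mu(\q_b)k$ is maximal and $0\leq j<e$. Put $(\mu,b,j)\leq(\nu\mu,b,j)$ whenever $\nu\in T$ and both triples lie in $\W$. This is a well-quasi-order by Dickson's lemma. Let $E_w$ be the $\kappa(\p)$-algebra generated by the $\eta(C_c)$ with $(\eta,c)\leq(\mu,b)$ in $Y(\p)$. Define $R_w$ in the same way with strict inequality, and put $J_w=I(\p,j)\cap E_w$. If $\nu(\p)k=\p'$, then multiplication by $\nu$ maps $Y(\p)$ into $Y(\p')$ and preserves the order. So Proposition \ref{prop:cover} applies, with $\theta$ induced by $\nu$.

The ideals $J_w$ with $w\in\W_0$ have finitely many generators in total. We can therefore choose a finitely $\s$-generated $\s$-ideal $I'$, with $I_0\subseteq I'\subseteq I$, such that $J_w\subseteq I'(\p,j)$ for all $w\in\W_0$. Induction along $Y(\p)$ using \eqref{eq:cover} extends this inclusion to all $w\in\W$. By \eqref{eq:split},
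\[
I'(\p,j)=I(\p,j)\qquad\text{for all }\p\text{ and all }j<e.
\]

Fix $\p$ and a uniformiser $\pi$ of $k_\p$. The last equality gives
\[
I_\p\cap\pi^jA_\p\subseteq I'_\p+(I_\p\cap\pi^{j+1}A_\p)\qquad\text{for }j<e.
\]
Finally, $I_\p\cap\pi^eA_\p\subseteq\pi^e\tilde I_\p\subseteq I'_\p$ by \eqref{eq:bounded}. So $I_\p=I'_\p$ for every $\p$, and $I=I'$.
\end{proof}

\section{Flat Groups over Noetherian Rings}\label{sec:flat}

Over a base of higher dimension, subalgebras of flat algebras need not be flat, so the Zariski closures are no longer available. We use the cotangent complex instead. Until Theorem \ref{thm:flat}, $k$ is a Noetherian ring on which the $\s_j$ act trivially, so that $\D=k[\s_1,\dots,\s_n]$. Let $B$ be a flat finitely $\s$-generated $k$-$\s$-Hopf algebra, and put $\m=B^+$ and $\omega=\m/\m^2$. The $\D$-module $\omega$ is finitely generated.

For an augmented $k$-algebra $C$, put $\ell_C=L_{C/k}\otimes^{\mathbf L}_Ck$ and $H(C)=H_1(\ell_C)$. Write $C=R/J$, where $R$ is a polynomial ring whose variables map into $C^+$, and let $\n$ be the ideal of the variables. Since $\Sym^2_R\n=\n^2$, we have, naturally in $C$,
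\begin{equation}\label{eq:H}
H(C)=(J\cap\n^2)/\n J=\ker\bigl(\Sym^2_C(C^+)\to C^+\bigr).
\end{equation}

We use the following standard facts \cite[Chapters II, III and VII]{Ill}. The complex $\ell_C$ commutes with filtered colimits. For flat algebras it commutes with base change and turns tensor products into direct sums. For a Hopf algebra over a field it has no homology in degrees at least two, since algebraic groups are local complete intersections. In characteristic zero it has none in degree one either, since they are smooth. Finally, translation gives an isomorphism $L_{B/k}\cong B\otimes_k\ell_B$ that is natural in the flat Hopf algebra $B$.

\begin{lemma}\label{lem:H}
The $\D$-module $H(B)$ is finitely generated.
\end{lemma}
\begin{proof}
\emph{Reduction to a domain.} We claim that $H_i(\ell_B\otimes^{\mathbf L}N)=0$ for all $i\geq2$ and all $k$-modules $N$. By prime filtrations and colimits, it suffices to treat $N=k/\p$ with $\p$ prime. The claim holds for $\kappa(\p)$, and by Noetherian induction we may assume it for the torsion module $\kappa(\p)/(k/\p)$. The long exact sequence gives it for $k/\p$.

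Thus $N\mapsto H_1(\ell_B\otimes^{\mathbf L}N)$ is left exact. Since $\D$ is Noetherian, a prime filtration of $k$ reduces the lemma to the case where $k$ is a domain. Left exactness then shows that $H(B)$ embeds in $H(B\otimes\bar K)$, where $\bar K$ is an algebraic closure of $K$. In characteristic zero this module vanishes, so suppose that $k$ has characteristic $p>0$.

\medskip\noindent
\emph{Reduction to a finite neighbourhood of the identity.} The nilradical of $B\otimes\bar K$ is a $\s$-Hopf ideal, so it is finitely $\s$-generated. Hence there is a power $q>1$ of $p$ with $a^q=0$ for all nilpotent $a\in B\otimes\bar K$.

Let $C$ be a finitely generated Hopf subalgebra of $B\otimes\bar K$. Its completion at the identity has the form
\[
\hat C=\bar K[[z_1,\dots,z_m]]/(z_1^{q_1},\dots,z_c^{q_c}),
\]
with the $q_i>1$ powers of $p$ \cite[III, \S3, no.~6]{DG}. As $C_{\mathrm{red}}$ is smooth, the nilradical of $\hat C$ is generated by that of $C$, so $q_i\leq q$. The module $H(C)$ is killed by $C^+$ and is unchanged by completion. By \eqref{eq:H}, applied to the power series ring, it has basis $z_1^{q_1},\dots,z_c^{q_c}$, and these elements remain independent in $H(C/(C^+)^q)$. Passing to the colimit over $C$, we conclude that
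\begin{equation}\label{eq:inject}
H(B)\longrightarrow H(B/\m^q)\quad\text{is injective.}
\end{equation}

\medskip\noindent
\emph{Word maps.} For $\tau_1,\dots,\tau_m\in T$, the morphism $x\mapsto\tau_1(x)\cdots\tau_m(x)$ of $\Spec B$ gives an endomorphism of the augmented $k$-algebra $B$, which we call a \emph{word map}. It factors through $B^{\otimes m}$, and so it acts on both $\omega$ and $H(B)$ as $\tau_1+\dots+\tau_m\in\D$. It therefore suffices to show that $H(B)$ has the ascending chain condition on $k$-submodules stable under word maps.

By \eqref{eq:H} and \eqref{eq:inject}, $H(B)$ is a subquotient of $(\m/\m^q)\otimes_k(\m/\m^q)$. This module has a finite filtration whose factors are quotients of tensor powers of $\omega$. All of this is compatible with word maps, so it suffices to prove the chain condition for $\omega^{\otimes d}$.

Choose pairwise coprime monic polynomials $r_1,\dots,r_d\in\mathbb{F}_p[x]$ of positive degree. Let $\Lambda\subseteq\D^{\otimes d}$ be the $k$-algebra generated by the elements $r_l(\s_j)^{\otimes d}$, each of which acts on $\omega^{\otimes d}$ as a word map. We claim that $\D^{\otimes d}$ is integral over $\Lambda$.

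Fix $j$, let $x_1,\dots,x_d$ be the copies of $\s_j$ in $\D^{\otimes d}$, and let $V\supseteq\Lambda$ be a valuation ring of the fraction field of $\D^{\otimes d}$. If $x_a\in V$, then $r_l(x_a)$ is a unit for all but at most one $l$. If $x_a\notin V$, then every $r_l(x_a)$ has negative valuation. So if some $x_a$ were outside $V$, some product $\prod_ar_l(x_a)\in\Lambda$ would have negative valuation, which is impossible. This proves the claim. Hence $\omega^{\otimes d}$ is a finitely generated module over the Noetherian ring $\Lambda$, as required.
\end{proof}

\begin{theorem}\label{thm:flat}
Let $k$ be a Noetherian $\s$-ring on which each $\s_j$ is an automorphism of finite order. Then every flat finitely $\s$-generated $k$-$\s$-Hopf algebra $B$ is finitely $\s$-presented.
\end{theorem}
\begin{proof}
Write $B=R/J$ with $R=k\{y_1,\dots,y_s\}$. For any $m\geq1$, $R$ is also a difference polynomial ring in finitely many indeterminates for $\s_1^m,\dots,\s_n^m$. So we may assume that the $\s_j$ act trivially on $k$.

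Let $\D_B=B\otimes_k\D$ be the ring of $\s$-operators over $B$. The isomorphism $L_{B/k}\cong B\otimes_k\ell_B$ gives an exact sequence of $\D_B$-modules
\[
0\to\D_B\otimes_\D H(B)\to J/J^2\to\D_B^s\to\D_B\otimes_\D\omega\to0.
\]
The last module is finitely presented, and the first is finitely generated by Lemma \ref{lem:H}. So $J/J^2$ is finitely generated over $\D_B$.

Combining this with Corollary \ref{cor:fibres} and the flatness of $B$, we find a finitely $\s$-generated $J'\subseteq J$ such that the ideal $M=J/J'$ of $R/J'$ satisfies $M=M^2$ and $M\otimes\kappa(\p)=0$ for every prime $\p$ of $k$. Suppose that $M\neq0$, and let $\p$ be minimal with $M_\p\neq0$. Every element of $M_\p$ is killed by a power of $\p$, while $M_\p=\p^aM_\p$ for all $a$. Hence $M_\p=M_\p^2=0$, a contradiction. So $J=J'$.
\end{proof}

\section{Failure of the Basis Property}\label{sec:counter}

\subsection{A Family of Subgroups}

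A \textbf{pointwise inverse} of an element $x$ of a ring is an element $x^*$ with $x^2x^*=x$ and $x(x^*)^2=x^*$. It is unique if it exists, since any two pointwise inverses $u,v$ satisfy $u=xuv=v$. In a field, $x^*=x^{-1}$ for $x\neq0$ and $0^*=0$.

Let $k$ be a $\s$-ring containing $\Q$. Let $s,a,b\in k$, and suppose that each $\s_j(s)$ is a unit times $s$. For $Z\subseteq T$, let $Y_Z$ be the closed subscheme of $\Spec k\{x,u,y,v\}=(\mathbb{G}_a^4)^T$ defined by all transforms of
\begin{gather*}
sx-a,\quad s(x^2u-x),\quad s(xu^2-u),\qquad sy-b,\quad s(y^2v-y),\quad s(yv^2-v),\\
s(1-xu)\,\tau(1-yv)\qquad(\tau\in Z).
\end{gather*}
Let $N\leq(\mathbb{G}_a^4)^T$ be the subgroup defined by $[sx,su,sy,sv]$.

\begin{lemma}\label{lem:construct}
If $Y_Z\neq Y_T$ for every finite $Z\subseteq T$, then $k$ does not have the basis property.
\end{lemma}
\begin{proof}
Let $R$ be a $k$-algebra. The group $N(R)$ consists of the points with all coordinates in $\Ann_R(s)$, and $Y_Z(R)$ is stable under translation by $N(R)$. Any two points of $Y_Z(R)$ have the same $x$- and $y$-coordinates modulo $\Ann_R(s)$. By uniqueness of pointwise inverses in $R/\Ann_R(s)$, the same is true of their $u$- and $v$-coordinates. So $Y_Z(R)$ is empty or a coset of $N(R)$.

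Let $\G=\{\pm1\}\ltimes\mathbb{G}_a^4$, with $(\varepsilon,z)(\varepsilon',z')=(\varepsilon\varepsilon',z+\varepsilon z')$. Inside the closed subgroup of $\G^T$ on which all signs agree, put
\[
G_Z=(\{1\}\times N)\sqcup(\{-1\}\times Y_Z).
\]
By the first paragraph, this is a closed subgroup scheme, and its ideal is a $\s$-Hopf ideal of $k\{\G\}$. The ideal of $G_T$ is the directed union of the ideals of the $G_Z$ with $Z$ finite, and equals none of them. So it is not finitely $\s$-generated.
\end{proof}

\subsection{A Singular Curve}

\begin{proposition}\label{prop:curve}
The ring $k=\Q[t^3,t^4,t^5]$, with $n=1$ and $\s(t)=2t$, does not have the basis property.
\end{proposition}
\begin{proof}
Take $s=t^3$, $a=t^4-t^3$ and $b=t^5-t^3$. Writing $x_i=\s^i(x)$ and so on, the linear equations of $Y_Z$ are
\[
t^3x_i=2^it^4-t^3,\qquad t^3y_i=4^it^5-t^3.
\]
Given a finite $Z$, choose $m$ with $\s^m\notin Z$. Make $R=\Q[\delta]/(\delta^2)$ a $k$-algebra by sending $t^3$ and $t^4$ to $\delta$, $t^5$ to $4^{-m}\delta$, and all higher powers of $t$ to zero. Put $x_i=2^i-1$ and $y_i=4^{i-m}-1$, and let $u_i,v_i$ be their pointwise inverses in $\Q$. Then $s(1-x_iu_i)(1-y_{i+l}v_{i+l})$ is nonzero exactly when $i=0$ and $l=m$. So this point lies in $Y_Z(R)$ but not in $Y_T(R)$, and Lemma \ref{lem:construct} applies.
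\end{proof}

\subsection{Bases of Higher Dimension}

\begin{theorem}\label{thm:higher}
Let $k$ be a finitely generated $\CC$-algebra that is a domain of dimension at least two. Let $\s_1,\dots,\s_n$ be commuting $\CC$-automorphisms of $k$ that generate an infinite group $\Gamma$. Then $k$ does not have the basis property.
\end{theorem}
\begin{proof}
We first find $a,b\in k$, and a prime $\p_\gamma$ for each $\gamma\in\Gamma$, such that for all $\delta\in\Gamma$,
\begin{equation}\label{eq:visits}
\delta(a)\in\p_\gamma\iff\delta=1,\qquad\delta(b)\in\p_\gamma\iff\delta=\gamma.
\end{equation}
Write $k=k_0\otimes_L\CC$, where $L\subseteq\CC$ is countable and algebraically closed, and $k_0=L[z_1,\dots,z_r]$ is stable under $\Gamma$. Choose $\alpha_0,\dots,\alpha_r,\beta_0,\dots,\beta_r\in\CC$ algebraically independent over $L$, and put
\[
a=\sum_{l=1}^r\alpha_lz_l-\alpha_0,\qquad b=\sum_{l=1}^r\beta_lz_l-\beta_0.
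\]
Let $L_1=L(\alpha_l,\beta_l:l\geq1)$ and $L_2=L_1(\alpha_0,\beta_0)$, and let $M$ be the fraction field of $k_0\otimes_LL_1$.

The families $(dz_l)$ and $(d\gamma(z_l))$ each span the space of differentials of the fraction field of $k_0$ over $L$, which has dimension at least two. So $\sum_{l,l'}\alpha_l\beta_{l'}\,dz_l\wedge d\gamma(z_{l'})\neq0$. It follows that $\sum\alpha_lz_l$ and $\sum\beta_l\gamma(z_l)$ are algebraically independent over $L_1$. Sending $\alpha_0$ and $\beta_0$ to these elements defines a morphism $\varphi\colon k_0\otimes_LL_2\to M$ of $(k_0\otimes_LL_1)$-algebras, with
\[
\varphi(\delta(a))=\sum_l\alpha_l\bigl(\delta(z_l)-z_l\bigr),\qquad\varphi(\delta(b))=\sum_l\beta_l\bigl(\delta(z_l)-\gamma(z_l)\bigr).
\]
These vanish exactly when $\delta=1$ and $\delta=\gamma$ respectively. As $k$ is faithfully flat over $k_0\otimes_LL_2$, it has a prime $\p_\gamma$ lying over $\ker\varphi$. This proves \eqref{eq:visits}.

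Now take $s=1$, and let $Z\subseteq T$ be finite. The image of $T$ in $\Gamma$ is infinite, so it contains some $\gamma$ outside the image of $Z$. Over the field $\kappa(\p_\gamma)$, give $\mu(x)$ and $\mu(y)$ the values $\mu(a)$ and $\mu(b)$, and give $\mu(u)$ and $\mu(v)$ the pointwise inverses of these values. By \eqref{eq:visits}, $\mu\bigl((1-xu)\,\tau(1-yv)\bigr)$ is nonzero at this point exactly when $\mu$ maps to $1$ and $\tau$ maps to $\gamma$. So the point lies in $Y_Z$ but not in $Y_T$, and Lemma \ref{lem:construct} applies.
\end{proof}

\begin{example}
Let $k=\Q[t_1,t_2]$, with $n=1$ and $\s(t_i)=t_i+1$. Then \eqref{eq:visits} holds with $a=t_1$, $b=t_2$ and $\p_{\s^m}=(t_1,t_2+m)$. So the shift on $\Q[t_1,t_2]$ does not have the basis property, whereas the shift on $\Q[t]$ does, by Theorem \ref{thm:dedekind}.
\end{example}

\begin{thebibliography}{99}

\bibitem{DG} M. Demazure and P. Gabriel, \emph{Groupes alg\'ebriques, Tome I}, Masson and North-Holland, 1970.

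\bibitem{SGA} M. Demazure and A. Grothendieck, \emph{Sch\'emas en groupes (SGA 3), Tome I}, Lecture Notes in Math. 151, Springer, 1970.

\bibitem{DH} N. D. Duong and P. H. Hai, \emph{Tannakian duality over Dedekind rings and applications}, Math. Z. 288 (2018); arXiv:1311.1134.

\bibitem{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES 28 (1966).

\bibitem{Hal} P. Hall, \emph{On the finiteness of certain soluble groups}, Proc. London Math. Soc. (3) 9 (1959).

\bibitem{Ill} L. Illusie, \emph{Complexe cotangent et d\'eformations I, II}, Lecture Notes in Math. 239 and 283, Springer, 1971 and 1972.

\bibitem{KS} B. Kitchens and K. Schmidt, \emph{Automorphisms of compact groups}, Ergodic Theory Dynam. Systems 9 (1989).

\bibitem{Lev} A. Levin, \emph{Difference Algebra}, Springer, 2008.

\bibitem{LW} W. Li and J. Wang, \emph{The ascending chain condition for radical well-mixed difference ideals}, arXiv:2610.34389.

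\bibitem{MR} J. C. McConnell and J. C. Robson, \emph{Noncommutative Noetherian Rings}, Grad. Stud. Math. 30, Amer. Math. Soc., 2001.

\bibitem{McG} O. McGrath, \emph{Dimension polynomials for affine partial difference algebraic groups}, arXiv:2511.20350.

\bibitem{McG2} O. McGrath, \emph{A Jordan--H\"older theorem for affine partial difference algebraic groups}, arXiv:2612.29070.

\bibitem{Oli} J.-P. Olivier, \emph{Anneaux absolument plats universels et \'epimorphismes \`a buts r\'eduits}, S\'eminaire Samuel, Alg\`ebre commutative 2 (1967--1968).

\bibitem{Phu} X. K. Phung, \emph{On dynamical finiteness properties of algebraic group shifts}, arXiv:2010.04035.

\bibitem{Ser} J.-P. Serre, \emph{Groupes de Grothendieck des sch\'emas en groupes r\'eductifs d\'eploy\'es}, Publ. Math. IH\'ES 34 (1968).

\bibitem{Tom} I. Toma\v{s}i\'c, \emph{A topos-theoretic view of difference algebra}, arXiv:2001.09075.

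\bibitem{Wat} W. C. Waterhouse, \emph{Introduction to Affine Group Schemes}, Grad. Texts in Math. 66, Springer, 1979.

\bibitem{Wib} M. Wibmer, \emph{Finiteness properties of affine difference algebraic groups}, Int. Math. Res. Not. (2022); arXiv:1405.6603.

\end{thebibliography}

\end{document}
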